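\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\scal}[1]{\left\langle #1\right\rangle}
\newcommand{\nrm}[1]{\left\| #1\right\|}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\newtheorem{assmptn}{Assumption}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Optimal Online Robust Mean Estimation\\ with a Recursive Covariation Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In online robust mean estimation, $n$ sensors, a fraction $\eps$ of which are malicious, report on a phenomenon during $T$ rounds, and the mean of each round must be estimated before the next round begins. When the clean data are $(\eps,\delta)$-stable, the offline error is $O(\delta)$, whereas the online bound of Kane, Diakonikolas, Xiao and Liu is $O(\delta\log T)$. We show that the logarithm can be removed. Our estimator runs two recursions simultaneously, one for the location and one for a covariation matrix centred at the past location estimates. It is deterministic, runs in polynomial time, stores $O(n^2)$ numbers and has error at most $14\delta$ for every horizon. Under a bounded covariance condition it has the optimal error $O(\sqrt\eps)$ for every $\eps$ bounded away from $1/2$, and it attains the optimal sub-Gaussian rate on contaminated heavy-tailed samples. We also estimate covariance matrices online, and show that the offline rate $\eps^{1-1/k}$ is attainable online under a moment condition of any order $k>1$.
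\end{abstract}

\section{Introduction}

Estimating a mean vector is the basic task of robust multivariate analysis. When a fraction $\eps$ of the observations is arbitrary, the error of classical location estimators such as the geometric median grows with the dimension. Since \cite{DKKLMS} and \cite{LRV}, polynomial time estimators with a much better behaviour have been available (see \cite{DK} for an account). If the clean sample satisfies a condition called $(\eps,\delta)$-stability, their error is $O(\delta)$ in every dimension.

These estimators need all the coordinates of the data before they return any coordinate of the answer. This is not possible when the observations are trajectories, for instance the readings of a panel of sensors, and a value has to be published at each date. Kane, Diakonikolas, Xiao and Liu \cite{KDXL} formalized this situation as \emph{online robust mean estimation}. The difficulty is that a malicious sensor may be unmasked only after its reports have been used, and published values cannot be revised. For $T$ rounds, they gave an efficient algorithm with error $O(\delta\log T)$. They also obtained an error free of $T$, but with inefficient algorithms and under additional assumptions, chiefly independence across rounds. This leaves open whether an error of the offline order $\delta$ can be reached in general, even with unlimited computation. We know of no later improvement. The problem differs from the streaming problems of \cite{DKPP,Tsai,Das}, in which whole observations arrive one by one and only the final answer is assessed.

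Our estimator resembles the recursive scheme of Cardot and Godichon-Baggioni \cite{CG} for the median covariation matrix (see also \cite{GGRS}). They update a location estimate and a dispersion matrix side by side. The matrix is driven by rank one products of the data, centred at the running location estimate. Each increment is kept bounded, and a positivity constraint is maintained without any spectral decomposition. Our recursions have a similar form, although without the median itself, and act on the matrix of covariations \emph{between sensors}. We also close the loop, so that the covariation matrix determines the next location estimate. Among all possible centrings of the new reports, we choose the one that makes the rank one increment smallest in a metric given by the current matrix. This feedback is what removes the logarithm.

This work has two aims. The first is to answer the question above: a polynomial time online estimator has error $O(\delta)$ under stability alone, with no independence and no knowledge of the horizon. The second is to show that the online constraint costs only a constant factor in other standard settings, namely heavy-tailed samples, covariance estimation and moment conditions of any order.

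Several ingredients are borrowed. Suspicious sensors are downweighted by the filter of \cite{DKKLMS}, in the weighted form studied in \cite{DHL,DK,ZJS}. Applying a filter to the data seen so far is the approach of \cite{KDXL}. The algebra behind our location update is that of Parrott's norm preserving matrix completion \cite{Parrott}, whose iterated form is Arveson's distance formula \cite{Arveson}. To our knowledge, its use in robust estimation is new. For moments of order $k>2$ we adapt the dyadic argument of Christ and Kiselev \cite{CK}.

The model and the estimators are described in Section 2, and the error bounds are stated in Section 3. Section 4 gives an example in which weighted means do lose a factor $\log T$. Proofs are in Section 5 and some remaining questions in Section 6. A selection lemma is proved in an Appendix.

\section{Observation model and recursive estimators}

At round $t=1,\dots,T$, the reports $x_t=(x_{1,t},\dots,x_{n,t})\in\R^n$ of the $n$ sensors are revealed, and we must output a number $m_t$ that depends only on $x_1,\dots,x_t$. If the sensors report vectors, we treat their coordinates as successive rounds. Nothing is lost, since our deterministic bounds do not depend on $T$.

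The trajectory of sensor $i$ up to round $t$ is $X_i^t=(x_{i,1},\dots,x_{i,t})\in\R^t$. In the same way $m^t=(m_1,\dots,m_t)$, and $\mu^t$ denotes the first $t$ coordinates of the target $\mu\in\R^T$. The superscript is omitted when $t=T$. We write $\nrm{\cdot}$ for the Euclidean and operator norms, $\nrm{\cdot}_F$ for the Frobenius norm and $\one$ for a vector of ones. The letters $c$ and $C$ denote positive absolute constants that may change from line to line.

\subsection{Conditions on the reliable sensors}

Let $\eps<1/2$ be known, with $\eps n$ a positive integer. An unknown set $G$ of $(1-\eps)n$ sensors is reliable. The other reports are arbitrary, and may depend on all the clean data and on our past outputs. Each theorem uses one of the three following conditions. The first is the usual stability condition (see \cite{DK}).

\begin{assmptn}\label{as:stable}
There are a known $\delta\geq\eps$ and vectors $Y_1,\dots,Y_n\in\R^T$, with $Y_i=X_i$ for $i\in G$, such that for every unit vector $v$ and every set $S$ of at least $(1-\eps)n$ indices,
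\[
\Big|\frac1{|S|}\sum_{i\in S}\scal{v,Y_i-\mu}\Big|\leq\delta,
\qquad
\Big|\frac1{|S|}\sum_{i\in S}\scal{v,Y_i-\mu}^2-1\Big|\leq\frac{\delta^2}{\eps}.
\]
\end{assmptn}

\begin{assmptn}\label{as:cov}
The vector $\mu$ is the average of $(X_i)_{i\in G}$, and there are known numbers $0<\sigma_1\leq\sigma_2\leq\cdots$ such that, for every $t$ and every unit vector $v\in\R^t$,
\[
\frac1{|G|}\sum_{i\in G}\scal{v,X_i^t-\mu^t}^2\leq\sigma_t^2 .
\]
\end{assmptn}

\begin{assmptn}\label{as:mom}
The vector $\mu$ is the average of $(X_i)_{i\in G}$, and there are known numbers $k>1$ and $\sigma>0$ such that, for every unit vector $v\in\R^T$,
\[
\frac1{|G|}\sum_{i\in G}|\scal{v,X_i-\mu}|^k\leq\sigma^k .
\]
\end{assmptn}

Assumptions \ref{as:stable} and \ref{as:mom} are inherited by the first $t$ coordinates, as one sees by padding $v$ with zeros.

A \emph{weight vector} is a nonzero $w\in[0,1/n]^n$. Its mass is $|w|=\sum_iw_i$, and $w_G$ is obtained by setting to zero the weights outside $G$. Inequalities between weight vectors are coordinatewise. The weighted mean and the unnormalized scatter matrix are
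\[
\overline X_w^t=\frac1{|w|}\sum_iw_iX_i^t,
\qquad
\Sigma_w^t=\sum_iw_i\big(X_i^t-\overline X_w^t\big)\big(X_i^t-\overline X_w^t\big)^\top .
\]

\subsection{Two simultaneous recursions}

The tuning parameters are a sequence $0<\lambda_1\leq\lambda_2\leq\cdots$ and a number $\beta\in[1/n,1]$. The state consists of a weight vector $w_t$ and an $n\times n$ covariation matrix $V_t$. Initially $w_0=(1/n,\dots,1/n)$ and $V_0=0$.

Round $t$ starts with $w=w_{t-1}$. In the formulas that involve $B$ or $b$, all vectors and matrices are restricted to the \emph{active} sensors, those with $w_i>0$.

\medskip
\noindent\textbf{Step 1: location.} Compute
\begin{equation}\label{eq:loc}
B=\lambda_t\diag(1/w_i)-V_{t-1},\qquad
\widehat m=\frac{\one^\top B^{-1}x_t}{\one^\top B^{-1}\one},\qquad
y=x_t-\widehat m\one,\qquad b=B^{-1}y .
\end{equation}

\noindent\textbf{Step 2: covariation.} If $y^\top b<1$, output $m_t=\widehat m$, set $w_t=w$ and
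\begin{equation}\label{eq:cov}
V_t=V_{t-1}+(x_t-m_t\one)(x_t-m_t\one)^\top ,
\end{equation}
and go to the next round.

\medskip
\noindent\textbf{Step 3: reweighting.} Otherwise, compute $h=(V_{t-1}+yy^\top)b$ and the scores $\tau_i=(h_i-\overline h)^2$, where $\overline h=\sum_iw_ih_i/|w|$. Define $a\leq w$ by collecting the weights $w_i$ in decreasing order of score, the last one possibly in part, until the mass $\min(\beta,|w|)$ is reached. Update the active weights by
\begin{equation}\label{eq:filter}
w_i\leftarrow w_i-a_i\,\frac{\tau_i}{\max_j\tau_j},
\end{equation}
and return to Step 1.
\medskip

The number $y^\top b$ is the norm of the increment $B^{-1/2}yy^\top B^{-1/2}$. The value $\widehat m$ is the centring that minimizes this norm, and Step 2 accepts only increments of norm less than one. Note that $\widehat m$ is an affine combination of the reports, whose coefficients can be negative. Note also that
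\begin{equation}\label{eq:gram}
(V_t)_{ij}=\scal{X_i^t-m^t,\,X_j^t-m^t}.
\end{equation}

\subsection{Online estimation of the covariance matrix}\label{sec:lift}

As in \cite{CG}, dispersion can be treated as the location of the rank one matrices $(X_i-m)(X_i-m)^\top$, in the space of symmetric matrices equipped with the Frobenius norm. After round $t$, the $t$ new orthonormal coordinates of these matrices are available:
\[
\sqrt2\,(x_{i,s}-m_s)(x_{i,t}-m_t)\quad(s<t),\qquad (x_{i,t}-m_t)^2 .
\]
We feed them to a second copy of the algorithm. Its outputs are the coordinates of a symmetric matrix $\Gamma$, whose entries $\Gamma_{st}$, $s\leq t$, are fixed at round $t$.

\subsection{Practical issues, complexity and memory}

The estimator of the mean stores $O(n^2)$ numbers and never goes back to past reports. Each reweighting sets at least one weight to zero. We shall see that $|w|\geq1-2\eps$ at all times, so there are at most $2\eps n$ reweightings over the whole horizon. Each pass through Step 1 requires the solution of linear systems with matrix $B$, and no eigenvector is ever computed.

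When $\lambda_t$ is constant, $B^{-1}$ can be updated from one round to the next by the Sherman--Morrison formula. The total cost is then $O(n^2T+\eps n^4)$ arithmetic operations, and it is $O(n^3T+\eps n^4)$ in general. The covariance estimator of Section \ref{sec:lift} does need the past reports.

\section{Non-asymptotic properties}

We first recall the earlier bound, which is not used in the proofs.

\begin{thm}[\cite{KDXL}]
For $\eps$ small enough and $(\eps,\delta)$-stable clean data, there is a polynomial time online estimator with error $O(\delta\log T)$.
\end{thm}

Our analysis rests on the following property of recursions \eqref{eq:loc} and \eqref{eq:cov}. It holds for arbitrary data.

\begin{prop}\label{prop:key}
Suppose that the weights are decreased by any rule that keeps them nonzero. Then $B$ is always positive definite, and the test of Step 2 is passed whenever $\nrm{\Sigma_w^t}<\lambda_t$. Once round $t$ is completed, every weight vector $u\leq w_t$ with $|u|<1$ satisfies
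\begin{equation}\label{eq:key}
\Sigma_u^t+\frac{|u|}{1-|u|}\big(\overline X_u^t-m^t\big)\big(\overline X_u^t-m^t\big)^\top\preceq\lambda_tI .
\end{equation}
\end{prop}

An offline filter obtains an inequality of this kind by recomputing all the coordinates of the mean with the final weights. Here it holds for the values that were published along the way. Our main result follows.

\begin{thm}\label{thm:stable}
Suppose that Assumption \ref{as:stable} holds with $\eps\leq1/20$. Take $\lambda_t=1+25\delta^2/\eps$ and $\beta=\eps$. Then, for every $t\leq T$,
\[
\nrm{m^t-\mu^t}\leq14\,\delta .
\]
\end{thm}

For example, $n\geq CT/\eps^2$ independent draws from $\mathcal N(\mu,I)$ are stable with $\delta=C\eps\sqrt{\log(1/\eps)}$, with probability at least $0.9$ (see \cite[Chapter 3]{DK}). The online error is then $O(\eps\sqrt{\log(1/\eps)})$. Even offline, efficient statistical query algorithms cannot improve on this order \cite{DKS}.

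When only an upper bound on the covariance is known, any contamination level below one half is allowed.

\begin{thm}\label{thm:cov}
Suppose that Assumption \ref{as:cov} holds. Take $\lambda_t=2\sigma_t^2/(1-2\eps)$ and $\beta=1$. Then, for every $t\leq T$,
\[
\nrm{m^t-\mu^t}\leq\frac{3\sigma_t\sqrt\eps}{1-2\eps}.
\]
\end{thm}

Applied to block averages, this theorem gives online the rate that is optimal offline for contaminated heavy-tailed samples (see \cite{LM,DL}).

\begin{cor}\label{cor:iid}
Let $n$ trajectories be drawn independently from a law on $\R^T$ with mean $\mu$ and covariance matrix $\Sigma$, and let at most $\eps n$ of them be replaced arbitrarily. Let $\eta\leq1/2$ satisfy $\eps+\log(1/\eta)/n\leq c$. Given $\eps$, $\eta$, $\tr\Sigma$ and $\nrm\Sigma$, a polynomial time online estimator satisfies, with probability at least $1-\eta$,
\[
\nrm{m-\mu}\leq C\left(\sqrt{\frac{\tr\Sigma}{n}}+\sqrt{\frac{\nrm\Sigma\log(1/\eta)}{n}}+\sqrt{\eps\nrm\Sigma}\right).
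\]
\end{cor}

The next corollary concerns the estimator of Section \ref{sec:lift}. Let $\Sigma_G$ be the empirical covariance matrix of the reliable trajectories.

\begin{cor}\label{cor:lift}
Suppose that Assumption \ref{as:cov} holds with $\sigma_t=\sigma$ and $\eps\leq1/4$. Suppose also that, for every symmetric matrix $A$, the empirical variance of $(X_i-\mu)^\top A(X_i-\mu)$ over $i\in G$ is at most $\kappa^2\nrm A_F^2$. Tune both copies of the algorithm as in Theorem \ref{thm:cov}, the second one with $\kappa+12\sigma^2\sqrt\eps$ in place of $\sigma_t$. Then
\[
\nrm{\Gamma-\Sigma_G}_F\leq6\kappa\sqrt\eps+108\,\sigma^2\eps .
\]
\end{cor}

Finally, the horizon plays no role under any moment condition.

\begin{thm}\label{thm:mom}
Suppose that Assumption \ref{as:mom} holds with $\eps\leq1/20$. There is an online estimator such that
\[
\nrm{m-\mu}\leq C_k\,\sigma\,\eps^{1-1/k},
\]
where $C_k=C$ if $1<k\leq2$ and $C_k=Ck/(k-2)$ if $k>2$. It runs in polynomial time when $k\leq2$.
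\end{thm}

For $k>2$ the estimator is a different one, and we make no claim about its running time.

The order $\sigma\eps^{1-1/k}$, including the case $k=2$ of Theorem \ref{thm:cov}, is optimal already for a single round. Indeed, let $\eps n$ sensors report $\sigma\eps^{-1/k}/4$ and the others report $0$. The set $G$ may contain none of the former sensors or all of them. Both choices satisfy Assumption \ref{as:mom}, and the two means differ by at least $\sigma\eps^{1-1/k}/4$.

\section{An illustration with the Hilbert matrix}

The following example shows that good weights are not enough, and that the feedback in \eqref{eq:loc} matters. Let $T$ be even and $n=T/\eps$. The reliable sensors always report $0$, so that $\mu=0$. The malicious sensors are numbered $1,\dots,T$. Sensor $i$ reports
\[
x_{i,t}=\frac{\sqrt n}{\pi(i-t)}\qquad\text{for }t<i,
\]
and huge values from round $i$ on. Take $w_{t,i}=0$ for $i\leq t$ and $w_{t,i}=1/n$ otherwise. These weights discard each malicious sensor as soon as it reveals itself, and never affect a reliable one.

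The matrix $\big(1/(i-s)\big)_{t<i\leq T,\,s\leq t}$ is, up to the order of its columns, a finite section of the Hilbert matrix. Its norm is less than $\pi$, hence $\nrm{\Sigma_{w_t}^t}<1$ for all $t$. The weights thus pass the usual spectral test at every round. However, for $t\leq T/2$ the weighted mean of $x_t$ is at least $\log(T/2)/(\pi\sqrt n)$. The sequence of weighted means therefore has error at least
\[
\frac1\pi\sqrt{\frac\eps2}\,\log\frac T2 .
\]
Now use the same weights in \eqref{eq:loc} and \eqref{eq:cov}, with $\lambda_t=1$. Proposition \ref{prop:key}, applied to the weights of the reliable sensors, gives $\nrm m\leq\sqrt{\eps/(1-\eps)}$.

\section{Proofs}

\subsection{Proof of Proposition \ref{prop:key}}

Set $\lambda_0=\lambda_1$ and $B_t=\lambda_t\diag(1/w_{t,i})-V_t$, restricted to the sensors active at the end of round $t$. We show by induction that
\begin{equation}\label{eq:inv}
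B_t\succ0\qquad\text{and}\qquad B_t\succeq\lambda_t\one\one^\top .
\end{equation}
For every weight vector $w$, the Cauchy--Schwarz inequality and $|w|\leq1$ give
\begin{equation}\label{eq:cs}
\diag(1/w_i)\succeq\one\one^\top .
\end{equation}
This proves \eqref{eq:inv} for $t=0$. The induction step is contained in the next lemma.

\begin{lem}\label{lem:step}
Suppose that \eqref{eq:inv} holds at round $t-1$, and let $w\leq w_{t-1}$ be a weight vector. Then the matrix $B$ in \eqref{eq:loc} is positive definite. Moreover:
\begin{enumerate}
\item[(a)] if $y^\top b<1$, then \eqref{eq:inv} holds at round $t$ with $w_t=w$ and $m_t=\widehat m$;
\item[(b)] if $y^\top b\geq1$, there is a unit vector $v\in\R^t$ such that $v^\top\Sigma_w^tv\geq\lambda_t$ and the scores $\tau_i$ are a positive multiple of $\langle v,X_i^t-\overline X_w^t\rangle^2$.
\end{enumerate}
\end{lem}

\begin{proof}
On the active sensors we have $B\succeq B_{t-1}+(\lambda_t-\lambda_{t-1})\diag(1/w_i)$. With \eqref{eq:cs}, this gives $B\succ0$ and $B\succeq\lambda_t\one\one^\top$. Let $p=B^{-1}\one/(\one^\top B^{-1}\one)$. Then $\one^\top p=1$ and $\widehat m=p^\top x_t$, so that $p^\top y=0$. Equivalently, $\one^\top b=0$.

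(a) Since $y^\top B^{-1}y<1$, the matrix $B_t=B-yy^\top$ is positive definite. Write any vector $\xi$ as $\xi=sp+q$, with $s=\one^\top\xi$ and $\one^\top q=0$. We have $p^\top Bq=0$ and $p^\top y=0$. Hence
\[
\xi^\top B_t\xi=s^2p^\top Bp+q^\top B_tq\geq s^2\lambda_t(\one^\top p)^2=\lambda_t(\one^\top\xi)^2 .
\]

(b) Let $\theta=y^\top b\geq1$. Then $b^\top(B-yy^\top)b=\theta-\theta^2\leq0$. By \eqref{eq:gram}, $V_{t-1}+yy^\top$ is the Gram matrix of the vectors $X_i^t-(m^{t-1},\widehat m)$. Since $\one^\top b=0$, the vector $z=\sum_ib_iX_i^t$ is unchanged when the same point is subtracted from all the $X_i^t$. Thus
\[
\nrm z^2\geq\lambda_t\sum_i\frac{b_i^2}{w_i}>0 .
\]
Put $v=z/\nrm z$. By the Cauchy--Schwarz inequality,
\[
\nrm z^2=\Big(\sum_ib_i\langle v,X_i^t-\overline X_w^t\rangle\Big)^2\leq\Big(\sum_i\frac{b_i^2}{w_i}\Big)\,v^\top\Sigma_w^tv ,
\]
so that $v^\top\Sigma_w^tv\geq\lambda_t$. Finally $h_i=\langle z,X_i^t-(m^{t-1},\widehat m)\rangle$, whence $h_i-\overline h=\nrm z\langle v,X_i^t-\overline X_w^t\rangle$.
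\end{proof}

The lemma proves \eqref{eq:inv} and the first two claims of the proposition. It remains to derive \eqref{eq:key}. By \eqref{eq:gram} and \eqref{eq:inv}, every vector $\xi$ supported on the active sensors satisfies
\begin{equation}\label{eq:dual}
\Big\|\sum_i\xi_i(X_i^t-m^t)\Big\|^2\leq\lambda_t\Big(\sum_i\frac{\xi_i^2}{w_{t,i}}-\Big(\sum_i\xi_i\Big)^2\Big).
\end{equation}
Fix a unit vector $v$ and put
\[
f_i=\scal{v,X_i^t-m^t},\qquad s=\frac{\sum_iu_if_i}{1-|u|},\qquad J=\sum_iu_if_i^2+(1-|u|)s^2 .
\]
Choose $\xi_i=u_i(f_i+s)$. Then $\sum_i\xi_i=s$ and $\sum_i\xi_if_i=J$. Since $u\leq w_t$,
\[
\sum_i\frac{\xi_i^2}{w_{t,i}}-s^2\leq\sum_iu_i(f_i+s)^2-s^2=J .
\]
So \eqref{eq:dual} gives $J^2\leq\lambda_tJ$, that is, $J\leq\lambda_t$. With $\overline f=\langle v,\overline X_u^t-m^t\rangle$, we have
\[
J=v^\top\Sigma_u^tv+|u|\overline f^2+\frac{|u|^2}{1-|u|}\overline f^2=v^\top\Sigma_u^tv+\frac{|u|}{1-|u|}\overline f^2 ,
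\]
which proves \eqref{eq:key}. \qed

\subsection{Proof of Theorem \ref{thm:stable}}\label{sec:pstable}

We begin with notation that is also used in the later proofs. Put $\gamma=\sum_{i\in G}w_i$ and $\gamma'=\sum_{i\notin G}w_i\leq\eps$. We call $w$ \emph{balanced} if
\[
\gamma-\gamma'\geq1-2\eps .
\]
The initial weights are balanced, and balanced weights satisfy $\gamma\geq1-2\eps$. At a reweighting, let $v$ be given by Lemma \ref{lem:step}(b), and set
\[
\phi_i=\langle v,X_i^t-\overline X_w^t\rangle,\qquad
\Lambda=\sum_iw_i\phi_i^2\geq\lambda_t,\qquad
R=\sum_{i\notin G}w_i\phi_i^2 .
\]
Update \eqref{eq:filter} preserves balance as soon as
\begin{equation}\label{eq:half}
\sum_{i\in G}a_i\phi_i^2\leq\frac12\sum_ia_i\phi_i^2 ,
\end{equation}
because it then removes no more weight inside $G$ than outside. If \eqref{eq:half} holds at each reweighting, the weights never vanish altogether, there are at most $2\eps n$ reweightings, and every round is completed.

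\medskip
\noindent\textbf{Step 1: consequences of stability.}
Let $\rho=\delta^2/\eps\geq\eps$. For a unit vector $v\in\R^t$, put $f_i=\scal{v,Y_i^t-\mu^t}$. If $E$ is a set of $\eps n$ indices, Assumption \ref{as:stable}, applied to the whole sample and to the complement of $E$, gives
\[
\frac1n\sum_{i\in E}f_i^2\leq1+\rho-(1-\eps)(1-\rho)\leq3\rho .
\]
By convexity,
\begin{equation}\label{eq:small}
\sum_i\alpha_if_i^2\leq3\rho\qquad\text{whenever }0\leq\alpha_i\leq1/n\text{ and }\sum_i\alpha_i\leq\eps .
\end{equation}
Let $u$ be a weight vector with $|u|\geq1-2\eps$. Taking $\alpha_i=(1/n-u_i)/2$, we get $\sum_i(1/n-u_i)f_i^2\leq6\rho$. The Cauchy--Schwarz inequality then yields $|\sum_i(1/n-u_i)f_i|\leq\sqrt{12}\,\delta$. Therefore
\begin{equation}\label{eq:large}
\Big|\sum_iu_if_i\Big|\leq4.5\,\delta,\qquad\sum_iu_if_i^2\geq1-7\rho .
\end{equation}

\noindent\textbf{Step 2: the weights stay balanced.}
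Consider a reweighting of a balanced $w$, so that $\gamma\geq0.9$. Let $z=\langle v,\overline X_w^t-\mu^t\rangle$. For $i\in G$ we have $\phi_i=f_i-z$. Since $\sum_iw_i\phi_i=0$,
\begin{equation}\label{eq:z}
\gamma z=\sum_{i\in G}w_if_i+\sum_{i\notin G}w_i\phi_i .
\end{equation}
By \eqref{eq:large} with $u=w_G$, we get $0.9|z|\leq4.5\delta+\sqrt{\eps R}$. As $\eps\leq1/20$,
\[
z^2\leq50\delta^2+2.5\,\eps R\leq2.5\rho+R/8 .
\]
It follows that
\[
\sum_{i\in G}w_i\phi_i^2\leq\frac1n\sum_{i=1}^n(f_i-z)^2\leq1+\rho+\delta^2+2z^2\leq1+6.05\rho+R/4 .
\]
The left-hand side equals $\Lambda-R$ and $\Lambda\geq1+25\rho$. Hence $R\geq15\rho$.

Among the vectors $\alpha$ with $0\leq\alpha\leq w$ and mass at most $\eps$, the vector $a$ maximizes $\sum_i\alpha_i\phi_i^2$. Since $\gamma'\leq\eps$, this gives $\sum_ia_i\phi_i^2\geq R$. On the other hand, by \eqref{eq:small},
\[
\sum_{i\in G}a_i\phi_i^2\leq6\rho+2\eps z^2\leq6.25\rho+R/80\leq R/2 .
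\]
This is \eqref{eq:half}.

\medskip
\noindent\textbf{Step 3: conclusion.}
At the end of round $t$, we can choose $u\leq w_t$ supported on $G$ with $|u|=1-2\eps$. By \eqref{eq:large}, $\|\overline X_u^t-\mu^t\|\leq5\delta$ and, for every unit vector $v$,
\[
v^\top\Sigma_u^tv\geq1-7\rho-\frac{(4.5\delta)^2}{0.9}\geq1-9\rho .
\]
Inequality \eqref{eq:key} now gives
\[
\big\|\overline X_u^t-m^t\big\|^2\leq\frac{2\eps}{1-2\eps}\,34\rho\leq76\,\delta^2 .
\]
The triangle inequality completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:cov}}

Here $a=w$. Consider a reweighting of a balanced $w$, with the notation of Section \ref{sec:pstable}, and let $\zeta=\gamma^{-1}\sum_{i\in G}w_i\phi_i$. A weighted sum of squares is smallest around the weighted mean. Assumption \ref{as:cov} thus gives
\[
\gamma\zeta^2\leq\sum_{i\in G}w_i\phi_i^2\leq\sigma_t^2+\gamma\zeta^2 .
\]
Since $\gamma\zeta=-\sum_{i\notin G}w_i\phi_i$, we have $\gamma^2\zeta^2\leq\gamma'R\leq\gamma'(\Lambda-\gamma\zeta^2)$. By balance and $\gamma'\leq\eps$,
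\[
\gamma\zeta^2\leq\frac{\gamma'}{\gamma+\gamma'}\Lambda\leq\frac{\gamma'}{2\gamma'+1-2\eps}\Lambda\leq\eps\Lambda .
\]
Moreover $\sigma_t^2=(1/2-\eps)\lambda_t\leq(1/2-\eps)\Lambda$. So $\sum_{i\in G}w_i\phi_i^2\leq\Lambda/2$, which is \eqref{eq:half}.

At the end of round $t$, choose $u\leq w_t$ supported on $G$ with $|u|=1-2\eps$. By \eqref{eq:key},
\[
\big\|\overline X_u^t-m^t\big\|\leq\sqrt{\frac{2\eps\lambda_t}{1-2\eps}}=\frac{2\sigma_t\sqrt\eps}{1-2\eps}.
\]
Let $\pi_i=u_i/|u|$, so that $|G|\sum_i\pi_i^2\leq|G|\max_i\pi_i\leq(1-\eps)/(1-2\eps)$. For every unit vector $v$,
\[
\langle v,\overline X_u^t-\mu^t\rangle=\sum_{i\in G}\Big(\pi_i-\frac1{|G|}\Big)\scal{v,X_i^t-\mu^t}
\leq\sigma_t\Big(|G|\sum_i\pi_i^2-1\Big)^{1/2}\leq\sigma_t\sqrt{\frac{\eps}{1-2\eps}} .
\]
Adding the two bounds proves the theorem. \qed

\subsection{Proofs of Corollaries \ref{cor:iid} and \ref{cor:lift}}

We use the following result of Depersin and Lecu\'e, in the case without outliers.

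\begin{lem}[{\cite[Proposition 1]{DL}}]\label{lem:DL}
Split $n$ independent copies of a vector with mean $\mu$ and covariance $\Sigma$ into $K$ blocks of equal size, with averages $Z_1,\dots,Z_K$. Put $r^2=(\tr\Sigma+K\nrm\Sigma)/n$. With probability at least $1-e^{-cK}$, for every $M\succeq0$ of trace one, at least $9K/10$ blocks satisfy $(Z_j-\mu)^\top M(Z_j-\mu)\leq Cr^2$.
\end{lem}

\begin{proof}[Proof of Corollary \ref{cor:iid}]
Take for $K$ a multiple of $4$ of order $\eps n+\log(1/\eta)$, with $100\eps n\leq K\leq n$ and $e^{-cK}\leq\eta$. Form $K$ fixed blocks of size $\lfloor n/K\rfloor$, ignoring the remaining sensors. The block averages can be computed round by round, and we treat them as $K$ new sensors.

At most $K/100$ blocks are corrupted. On the event of Lemma \ref{lem:DL}, the observed averages therefore satisfy the hypothesis of Lemma \ref{lem:select} in the Appendix, with $j=0.11K$ and $s=CKr^2$. So there is a set $G$ of $3K/4$ blocks whose second moment matrix about $\mu$ has norm at most $Cr^2$. Their average is within $Cr$ of $\mu$, and they satisfy Assumption \ref{as:cov} with $\sigma_t=Cr$ and contamination level $1/4$. Theorem \ref{thm:cov} gives a total error of at most $Cr$.
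\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lift}]
By Theorem \ref{thm:cov}, $e=\mu-m$ satisfies $\nrm e\leq6\sigma\sqrt\eps$. The average over $G$ of the matrices $(X_i-m)(X_i-m)^\top$ is $\Sigma_G+ee^\top$. For a symmetric $A$ with $\nrm A_F=1$,
\[
(X_i-m)^\top A(X_i-m)=(X_i-\mu)^\top A(X_i-\mu)+2\scal{Ae,X_i-\mu}+e^\top Ae .
\]
The standard deviation of this quantity over $G$ is at most $\kappa+2\sigma\nrm e\leq\kappa+12\sigma^2\sqrt\eps$. Theorem \ref{thm:cov} is deterministic, so it applies to the second copy although its input depends on $m$. We obtain
\[
\nrm{\Gamma-\Sigma_G}_F\leq6\sqrt\eps\,\big(\kappa+12\sigma^2\sqrt\eps\big)+\nrm e^2 ,
\]
which gives the result.
\end{proof}

\subsection{Proof of Theorem \ref{thm:mom}}

Throughout this proof, $Z_i=X_i-\mu$.

\medskip
\noindent\textbf{The case $1<k\leq2$.}
We reduce to a second moment bound on a smaller set, in the spirit of \cite{CTBJ}. Let $M\succeq0$ have trace one, let $q_i=Z_i^\top MZ_i$, and let $g\sim\mathcal N(0,M)$. Since $1<k\leq2$, we have $\mathbb E|\scal{g,Z_i}|^k\geq q_i^{k/2}/2$ and $\mathbb E\nrm g^k\leq1$. Hence
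\[
\frac1n\sum_{i\in G}q_i^{k/2}\leq2\sigma^k .
\]
Put $L=(2/\eps)^{2/k}\sigma^2$. At most $\eps n$ indices of $G$ have $q_i>L$. The sum of $q_i$ over the other indices of $G$ is at most $2n\sigma^kL^{1-k/2}=n\eps L$.

By Lemma \ref{lem:select}, there is a set $G'\subset G$ of $(1-3\eps)n$ indices with $\sum_{G'}Z_iZ_i^\top\preceq2n\eps L\,I$. This set satisfies Assumption \ref{as:cov} with $\sigma_t^2=10\sigma^2\eps^{1-2/k}$ and contamination level $3\eps$. By Theorem \ref{thm:cov}, its average is estimated online with error at most $C\sigma\eps^{1-1/k}$. Finally $\sum_{G'}Z_i=-\sum_{G\setminus G'}Z_i$, so H\"older's inequality shows that this average is within $C\sigma\eps^{1-1/k}$ of $\mu$.

\medskip
\noindent\textbf{The case $k>2$: the estimator.}
At round $t$, start from $w=w_{t-1}$. For a unit vector $v\in\R^t$, put $\phi_i=\langle v,X_i^t-\overline X_w^t\rangle$ and $\Lambda=\sum_iw_i|\phi_i|^k$. As long as some $v$ has $\Lambda>(5\sigma)^k$, apply \eqref{eq:filter} with $a=w$ and $\tau_i=|\phi_i|^k$. Then set $w_t=w$ and output $m_t=\sum_iw_{t,i}x_{i,t}/|w_t|$.

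Suppose that $w$ is balanced, and let $v$ be any unit vector. Identity \eqref{eq:z} holds with $f_i=\scal{v,Z_i^t}$ and $z=\langle v,\overline X_w^t-\mu^t\rangle$. By H\"older's inequality,
\[
|z|\leq\frac{\sigma+\eps^{1-1/k}\Lambda^{1/k}}{0.9}\leq1.2\,\sigma+\frac{\Lambda^{1/k}}4 .
\]
If $\Lambda>(5\sigma)^k$, Minkowski's inequality gives
\[
\Big(\sum_{i\in G}w_i|\phi_i|^k\Big)^{1/k}\leq\sigma+|z|\leq0.69\,\Lambda^{1/k}\leq(\Lambda/2)^{1/k}.
\]
So the weights stay balanced and every round is completed. At the end of round $t$ we have $\Lambda^{1/k}+|z|\leq8\sigma$ for every unit vector $v$. Therefore
\begin{equation}\label{eq:rect}
\sum_iw_{t,i}|\scal{v,Z_i^t}|^k\leq(8\sigma\nrm v)^k\qquad\text{for all }v\in\R^t .
\end{equation}

\noindent\textbf{The case $k>2$: the error.}
Let $v\in\R^T$ be a unit vector, and equip $\Omega=\{1,\dots,n\}\times(0,1/n]$ with the product of the counting and Lebesgue measures. For $(i,s)\in\Omega$, let $\ell(i,s)$ be the number of rounds $t$ with $w_{t,i}\geq s$. Since the weights decrease, $t\leq\ell(i,s)$ if and only if $s\leq w_{t,i}$. Define
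\[
F(i,s)=\sum_{t\leq\ell(i,s)}v_tZ_{i,t},\qquad F^*(i,s)=\mathbf 1_{\{i\in G\}}\scal{v,Z_i}.
\]
Then $\int F=\sum_tv_t|w_t|(m_t-\mu_t)$, $\int F^*=0$ and $\nrm{F^*}_{L^k}\leq\sigma$. The two functions agree on $\{i\in G,\ s\leq w_{T,i}\}$, whose complement has measure at most $2\eps$. Hence
\begin{equation}\label{eq:holder}
\Big|\sum_tv_t|w_t|(m_t-\mu_t)\Big|\leq(2\eps)^{1-1/k}\big(\nrm F_{L^k}+\sigma\big).
\end{equation}

We bound $\nrm F_{L^k}$ by the method of \cite{CK}. Let $c_t=v_1^2+\dots+v_t^2$, $c_0=0$ and $J_t=(c_{t-1},c_t]$. To an interval $I\subset(0,1]$ of length $|I|$, associate the vector $v^I$ with coordinates $v^I_t=|I\cap J_t|/v_t$, or $0$ if $v_t=0$. The map $I\mapsto v^I$ is countably additive and $\nrm{v^I}^2\leq|I|$. Moreover $F(i,s)=\langle v^{(0,c_\ell]},Z_i\rangle$, where $\ell=\ell(i,s)$.

By the binary expansion of $c_\ell$, the interval $(0,c_\ell]$ is, up to a null set, a disjoint union of dyadic intervals, with at most one of each length $2^{-j}$, $j\geq0$. Accordingly $F=\sum_jF_j$, where
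\[
|F_j(i,s)|^k\leq\sum_{I\text{ dyadic},\ |I|=2^{-j}}\mathbf 1_{\{I\subset(0,c_{\ell(i,s)}]\}}\,|\langle v^I,Z_i\rangle|^k .
\]
Let $t(I)$ be the last index at which $v^I$ is nonzero. The inclusion $I\subset(0,c_\ell]$ forces $t(I)\leq\ell$, that is, $s\leq w_{t(I),i}$. Applying \eqref{eq:rect} at round $t(I)$ to each of the $2^j$ intervals, we get
\[
\nrm{F_j}_{L^k}^k\leq2^j(8\sigma)^k2^{-jk/2}.
\]
Summing over $j$,
\[
\nrm F_{L^k}\leq\frac{8\sigma}{1-2^{1/k-1/2}}\leq\frac{32k}{k-2}\,\sigma .
\]
We insert this bound in \eqref{eq:holder} and take the supremum over $v$. Since $|w_t|\geq0.9$ for all $t$, the proof is complete. \qed

\section{Concluding remarks}

Publishing estimates round by round costs only a constant factor in robust mean estimation. Under stability or a covariance bound, this is achieved by a short recursion in which a location estimate and a covariation matrix are computed from one another. The guarantees are deterministic, so they remain valid when the reliable reports depend on past outputs, provided that the realized data satisfy the assumption. This is the situation of gradient aggregation with malicious workers, where the method would deserve further study.

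Some questions remain. The estimators need an upper bound on the scale of the clean data, and we do not know how to dispense with it at no cost. The constants have not been optimized, nor has the behaviour of Theorem \ref{thm:cov} as $\eps$ tends to $1/2$. For $k>2$, an efficient version of Theorem \ref{thm:mom} would presumably require moment bounds that can be certified, as it does offline.

\appendix
\section{A selection lemma}

The following minimax argument is standard (see for instance \cite{DKP}).

\begin{lem}\label{lem:select}
Let $Z_1,\dots,Z_N\in\R^T$ and $j,s\geq0$. Suppose that, for every $M\succeq0$ of trace one, at most $j$ indices can be deleted so that the sum of $Z_i^\top MZ_i$ over the others is at most $s$. Then at most $2j$ indices can be deleted so that the sum of $Z_iZ_i^\top$ over the others has norm at most $2s$.
\end{lem}

\begin{proof}
The function $(\alpha,M)\mapsto\sum_i\alpha_iZ_i^\top MZ_i$ is bilinear. Let $\alpha$ range over the vectors of $[0,1]^N$ with $\sum_i(1-\alpha_i)\leq j$, and $M$ over the non negative matrices of trace one. Both sets are convex and compact. By the minimax theorem, some $\alpha$ satisfies $\sum_i\alpha_iZ_iZ_i^\top\preceq sI$. Delete the indices with $\alpha_i<1/2$. There are at most $2j$ of them.
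\end{proof}

\end{document}
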